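\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,mathtools,parskip,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zz}{\mathbb{Z}_{\geq0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{parameters}[thm]{Parameters}

\title{A sharp survival criterion for contact processes with arbitrary recovery\\ and oriented percolation in dynamic random environment}
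\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the contact process on $\Z$ survives at large infection rates for arbitrary independent sets of recovery times, provided that the recoveries are not synchronised and that the time $Z$ until the next recovery satisfies $\E\exp\big(\theta\sqrt{\log^+(1/Z)}\big)<\infty$ for some $\theta>\sqrt{8\log2}$. No renewal structure, stationarity or mixing is needed. The constant $\sqrt{8\log 2}$ is optimal. The same threshold governs oriented percolation with independent columns whose stretches change arbitrarily in time. In particular, a frozen environment is not the worst case.

\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60K37, 82B43}
\end{abstract}

\section{Setting, results and discussion}

Which recovery mechanisms allow a one-dimensional infection to survive once the infection rate is large? Jahnel, L\"uchtrath and Vu~\cite{JLV} treated two periodic mechanisms by comparison with oriented percolation in a columnar environment that is constant in time. They asked what can be said when the graphical construction is built from general random closed sets. We answer the survival question for Poisson infections and general recovery sets. Our main result, Theorem~\ref{thm:survival}, is a criterion that involves no assumption on correlations in time, and Theorem~\ref{thm:optimal} shows that it is sharp. Section~\ref{sec:OPRE} contains the counterpart for oriented percolation.

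\subsection{Contact processes with arbitrary recovery}

As in~\cite{JLV}, we write space-time points as $(t,x)$, with time first.

\begin{definition}[Generalised contact process]\label{def:CP}
Let $(\Y_x)_{x\in\Z}$ be independent random closed subsets of $\R$, the \emph{recovery times}. Independently, let each nearest-neighbour edge of $\Z$ carry its own Poisson process of intensity $\lambda$, whose points we call \emph{arrows}. A \emph{path} from $(s,x)$ to $(t,y)$ consists of sites $x=x_0,\dots,x_k=y$ and times $s=t_0\le\dots\le t_{k+1}=t$ such that
\begin{itemize}
\item $\{x_{i-1},x_i\}$ is an edge with an arrow at time $t_i$, for $1\le i\le k$, and
\item $[t_i,t_{i+1}]\cap\Y_{x_i}=\emptyset$, for $0\le i\le k$.
\end{itemize}
The process \emph{survives} if paths from $(0,0)$ reach arbitrarily large times. It \emph{survives strongly} if they reach every site $x\ge0$ at arbitrarily large times.
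\end{definition}

Nothing below changes if each edge carries one Poisson process per direction. We put
\[
Z_x(t):=\inf\{s\ge0\colon t+s\in\Y_x\},\qquad
w_\theta(z):=\exp\big(\theta\sqrt{\log^+(1/z)}\big),\qquad
\theta_c:=\sqrt{8\log2},
\]
with $w_\theta(0)=\infty$. The hypotheses are that the sites are not synchronised,
\begin{equation}\label{A1}\tag{A1}
q:=\sup_{x\in\Z,\,t\ge0}\P\big(\Y_x\cap[t,t+\eps]\neq\emptyset\big)<1\qquad\text{for some }\eps>0,
\end{equation}
and that very short recovery-free intervals are not too common,
\begin{equation}\label{A2}\tag{A2}
\sup_{x\in\Z,\,t\ge0}\ \int_t^{t+1}\E\big[w_\theta(Z_x(u))\big]\,\mathrm du<\infty .
\end{equation}

\begin{thm}[Survival]\label{thm:survival}
Assume \eqref{A1}, and assume \eqref{A2} for some $\theta>\theta_c$. Then
\[
\lim_{\lambda\to\infty}\P(\text{the process survives strongly})=\P(0\notin\Y_0)>0 .
\]
\end{thm}

For i.i.d.\ stationary sets, the two hypotheses reduce to the single condition $\E[w_\theta(Z_0(0))]<\infty$. For point processes, \eqref{A2} follows from
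\begin{equation}\label{A3}\tag{A2$'$}
\sup_{x\in\Z,\,t\ge0}\E\Big[\exp\Big(\theta\sqrt{\log^+|\Y_x\cap[t,t+1]|}\Big)\Big]<\infty ,
\end{equation}
which is far weaker than bounded intensity. The exponent $1/2$ and the constant $\theta_c$ cannot be improved.

\begin{thm}[Optimality]\label{thm:optimal}
For every $\theta<\theta_c$ there is a stationary, mixing, locally finite point process $\Y$ whose i.i.d.\ copies satisfy \eqref{A1} and \eqref{A3}, and for which the contact process on $\Z$ dies out almost surely for every $\lambda$.
\end{thm}

For recovery patterns with a periodic law, we obtain an exact characterisation.

\begin{cor}\label{cor:examples}
Let the $\Y_x$ be i.i.d.\ copies of a point process $\Y$.
\begin{enumerate}[(i)]
\item Suppose that $\Y$ has locally finite intensity and that its law is invariant under some non-zero shift. Then the process survives with positive probability for large $\lambda$ if and only if $\P(t\in\Y)<1$ for every $t$.
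\item If $\Y$ is the set of partial sums of i.i.d.\ non-constant random variables with values in $(0,\infty)$, then the process survives with positive probability for large $\lambda$.
\end{enumerate}
In both cases, survival can be replaced by strong survival.
\end{cor}

Part (i) contains both periodic models of~\cite{JLV}, namely $2(\Z+U)$ with $U$ uniform and $2\Z+B$ with $B$ Bernoulli. It also contains every stationary point process of finite intensity. For example, the recovery rates may be i.i.d.\ stationary processes in time with finite mean, however slowly they mix.

\subsection{Oriented percolation in dynamic random environment}\label{sec:OPRE}

Let $\mathbb L^2$ be the oriented graph with vertices $(t,x)\in\Zz^2$, $t+x$ even, and edges $(t,x)\to(t+1,x\pm1)$. We let the stretches in the model of~\cite{JLV} depend on time.

\begin{definition}[Dynamic columnar environment]
An \emph{environment} consists of non-negative random sequences $(\xi_x(t))_{t}$ and $(\nu_{x,x+1}(t))_{t}$, $x\in\Zz$. These sequences are independent of one another, but the dependence within each of them is arbitrary. Fix functions $\kappa_\lambda\colon[0,\infty)\to[0,1]$. Given the environment, vertices and edges are open independently. The vertex $(t,x)$ is open with probability $\kappa_\lambda(\xi_x(t))$, and the edge between the columns $x$ and $x+1$ that starts at time $t$ is open with probability $\kappa_\lambda(\nu_{x,x+1}(t))$. The model \emph{percolates} if it has an infinite oriented path of open vertices and edges.
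\end{definition}

\begin{thm}[Percolation]\label{thm:OPRE}
Let $\sigma>0$. Assume that each $\kappa_\lambda$ is non-increasing, that $\kappa_\lambda(s)\to1$ as $\lambda\to\infty$ for every $s$, and that $\kappa_\lambda(s)\ge\e^{-\sigma s}$ for all $s\in\N$ and all large $\lambda$. Consider the condition
\begin{equation}\label{eq:OPREmoment}
\sup_{x,t}\E\Big[\e^{\theta\sqrt{\sigma\xi_x(t)}}+\e^{\theta\sqrt{\sigma\nu_{x,x+1}(t)}}\Big]<\infty .
\end{equation}
\begin{enumerate}[(i)]
\item If \eqref{eq:OPREmoment} holds for some $\theta>\theta_c$, then the model percolates almost surely for all large $\lambda$.
\item Suppose also that $\kappa_\lambda(s)\le C_\lambda\e^{-\sigma s}$, as for $\kappa_\lambda(s)=\min\{1,\lambda\e^{-\sigma s}\}$. For every $\theta<\theta_c$ there is an environment satisfying \eqref{eq:OPREmoment}, with $\nu\equiv0$ and i.i.d.\ stationary sequences $\xi_x$, in which the model almost surely does not percolate for any $\lambda$.
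\item Let $\kappa_\lambda(s)=(1-\e^{-\lambda})^s$. The conclusion of (i) holds as soon as \eqref{eq:OPREmoment} holds for some $\theta>0$. For every $\beta<1/2$ there is a non-percolating environment as in (ii) with $\E\exp(\xi_0(0)^\beta)<\infty$.
\end{enumerate}
\end{thm}

For stretches that are constant in time, a moment of order $1+\eps$ is enough~\cite{HSST,JLV}. Theorem~\ref{thm:OPRE} shows that this is a special feature of frozen environments. Once the stretches move, finiteness of all polynomial moments does not guarantee a phase transition.

\subsection{Related work and outlook}

Survival in a static random environment on $\Z$ goes back to Bramson, Durrett and Schonmann~\cite{BDS} and Liggett~\cite{Lig}. The renewal contact process was introduced in~\cite{FMMV}, and general point processes were admitted in~\cite{HUVV}. In two or more dimensions, survival can be obtained from paths that use every site only once. On $\Z$ this is not possible, and the finiteness of the critical rate was raised as a problem in~\cite{FMUV}. Santos and Vares~\cite{SV} proved it for several classes of interarrival laws, including continuous laws with bounded support. De Carvalho and de Lima~\cite{CL} proved it for non-degenerate arithmetic laws and for laws whose renewal measure has uniformly small atomic part. These proofs rely on regeneration at the recovery times, while the proof in~\cite{JLV} relies on an environment that never changes. Theorem~\ref{thm:survival} requires neither.

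The proof uses several known ideas. Gluing horizontal and vertical crossings across scales follows~\cite{HSST,JLV}. So does the device of crossing a very unlikely bad region along a straight path. Attaching to a defect a crossing cost that decreases from scale to scale goes back to Hoffman~\cite{Hof}; see also~\cite{KSV,HSST2}. Boxes of width about $2^k$ and height $\e^{ck^2}$ come from the \emph{extinction} theorem of Fontes, Mountford, Ungaretti and Vares~\cite{FMUV}, where the function $\exp(\theta\sqrt{\log t})$ controls \emph{long} recovery gaps. Their condition is $\theta>4\sqrt{d\log2}$; it is quoted in~\cite{HUVV} with the constant $\sqrt{8d\log 2}$.

The new difficulty is that we cannot decouple different times at all. We therefore estimate horizontal crossings conditionally on the environment and track one convex moment of the conditional crossing probability. The main step is the relay inequality of Lemma~\ref{lem:relay}, which both concatenates and amplifies this moment.

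Here is a heuristic for the constant. A column that lets the infection pass with probability $\e^{-s}$ per unit of time acts as a wall for a time $\e^s$. Suppose that such walls have density $\e^{-\theta\sqrt s}$, and that an interval of length $r$ sustains the infection for a time $\e^s$. An interval of length $2r$ then sustains it only until a wall cuts it near the middle. Thus $r$ doubles when $s$ increases by $\theta\sqrt s-\log r$. Substituting $\log r=y\sqrt s$ gives $y(\theta-y)=2\log2$, which has a solution precisely when $\theta\ge\theta_c$.

We do not decide the boundary case $\theta=\theta_c$. Non-Poissonian infection times and temporal stretches shared by all columns, both proposed in~\cite{JLV}, are also not treated here.

\section{Proofs}

We begin with the applications. Sections~\ref{sec:first} to~\ref{sec:main} prove survival and percolation, and Section~\ref{sec:optimal} constructs the counterexamples. The one external tool is the Harris--FKG inequality: increasing events of a Poisson process, or of independent Bernoulli variables, are positively correlated; see~\cite[Thm.~20.4]{LP} for the Poisson case.

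\subsection{Point processes}

First we check that \eqref{A3} implies \eqref{A2}. Let $n:=\max\{1,|\Y_x\cap[t,t+2]|\}$. For $z\le1$, the set $\{u\in[t,t+1]\colon Z_x(u)\le z\}$ has measure at most $nz$. Hence
\[
\int_t^{t+1}w_\theta(Z_x(u))\,\mathrm du\le\int_0^1w_\theta(z/n)\,\mathrm dz\le\e^{\theta\sqrt{\log n}}\int_0^1w_\theta(z)\,\mathrm dz ,
\]
and the expectation of the right-hand side is bounded under \eqref{A3}.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In both cases $\sup_t\E|\Y\cap[t,t+1]|<\infty$, so \eqref{A3} holds for every $\theta$. It remains to consider \eqref{A1}.

(i) If $\P(t\in\Y)=1$ for some $t$, then by periodicity all sites recover together at some positive time. Otherwise, every $t$ has a neighbourhood that $\Y$ misses with positive probability. Compactness of a period gives \eqref{A1}.

(ii) Choose $0<a<a'$ in the support of the interarrival time $\tau$, and let $\eps<\min\{a,a'-a\}/4$. Put $\delta:=\min\{\P(|\tau-a|<\eps),\P(|\tau-a'|<\eps)\}>0$. Write $\Y=\tau_1+\Y'$, where $\Y'$ is a copy of $\{0\}\cup\Y$ independent of $\tau_1$. The interval $W':=t-a'+[-\eps,2\eps]$ lies to the left of $W:=t-a+[-\eps,2\eps]$. After its first visit to $W'$, the set $\Y'$ jumps over $W$ with probability at least $\delta$. Hence one of the two intervals, say $W$, is missed with probability at least $\delta/2$. If $\Y'$ misses $W$ and $|\tau_1-a|<\eps$, then $\Y$ misses $[t,t+\eps]$. The case of $W'$ is the same, so $q\le1-\delta^2/2$.
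\end{proof}

\subsection{Crossing events and first estimates}\label{sec:first}

We now assume the hypotheses of Theorem~\ref{thm:survival}. By rescaling time, we may take $\eps=1$ in \eqref{A1}. We also assume $\lambda\ge1$. We write $\omega=(\Y_x)_x$ for the environment and $\P^\omega$, $\E^\omega$ for conditioning on it. Constants $C$, thresholds for ``large $k$'' and $o(1)$ terms never depend on $\lambda$ or on positions. All suprema run over $a\in\Z$ and $t\ge0$, and over both the model and its mirror image under $x\mapsto-x$, which satisfies the same hypotheses.

Let $I=[a,a+L]$ be an interval of columns and $W=[t,t+T]$ a time window. A \emph{vertical crossing} of $W\times I$ is a path in $I$ from time $t$ to time $t+T$. A \emph{left-right crossing} is a path in $W\times I$ from column $a$ to column $a+L$. Right-left crossings are defined likewise. Put
\[
v(L,T):=\sup\P(W\times I\text{ has no vertical crossing}),\qquad
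h(L,T):=\sup\P(W\times I\text{ has no left-right crossing}).
\]
Then $h$ also bounds the failure probability of right-left crossings. The function $v$ is non-increasing in $L$ and non-decreasing in $T$, and the opposite holds for $h$. Events that involve only the sites and edges of disjoint intervals are independent.

Paths are planar curves, and two paths that meet can be concatenated at a common point. Almost surely there is no arrow at any given deterministic time. We use the following two facts.
\begin{enumerate}[(G1)]
\item A left-right or right-left crossing of $W\times I$ meets every vertical crossing of $W\times I$.
\item If $W\times I$ is crossed horizontally in both directions, then one can pass inside $W\times I$ from any vertical crossing $\pi$ to any other vertical crossing $\pi'$.
\end{enumerate}
For (G2), suppose that $\pi$ and $\pi'$ are disjoint, with $\pi$ on the left, say. The left-right crossing then meets $\pi$ and afterwards meets $\pi'$.

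\begin{definition}[Transmission from a source]
For $\ell\in\N$ and $\tau\ge2$, let $F(t,a;\ell,\tau)$ be the event that $\{a,a+1\}$ has an arrow at some time $s\in[t,t+1]$ for which there is a path in $[t,t+\tau]\times[a+1,a+\ell]$ from $(s,a+1)$ to column $a+\ell$. Put
\[
Q(t,a;\ell,\tau):=\P^\omega\big(F(t,a;\ell,\tau)\big).
\]
\end{definition}

If $(t,a)$ is infected and $\Y_a\cap[t,t+1]=\emptyset$, then $F$ carries the infection to column $a+\ell$. The variable $Q$ depends only on $\Y_{a+1},\dots,\Y_{a+\ell}$. It is non-increasing in $\ell$ and non-decreasing in $\tau$. Fix $\theta_1,\theta_2$ with $\theta_c<\theta_1<\theta_2<\theta$.

\begin{lemma}[First estimates]\label{lem:first}\
\begin{enumerate}[(a)]
\item For all $\ell\ge1$ and $\tau\ge2$, we have $\sup\E[w_{\theta_2}(Q(t,a;\ell,\tau))]\le\exp\big(C\sqrt\ell\log(\ell+1)\big)$.
\item Fix $\ell,L\ge1$, $\tau\ge2$ and $T>0$. As $\lambda\to\infty$, $Q(t,a;\ell,\tau)\to1$ in probability, uniformly in $t$ and $a$. Moreover, $h(L,T)\to0$ and $\limsup v(L,T)\le(2T+1)q^L$.
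\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $a<x\le a+\ell$ put
\[
\Lambda_x:=\int_t^{t+2}w_\theta(Z_x(u))\,\mathrm du,\qquad
z_x:=\ell^{-1}\exp\big(-\theta^{-2}\log^2(2\ell\Lambda_x)\big).
\]
The $\Lambda_x\ge2$ are independent and have bounded means. Since $w_\theta(z_x)\ge2\ell\Lambda_x$, the set $\{u\in[t,t+2]\colon Z_x(u)\le z_x\}$ has measure at most $1/(2\ell)$.

Call $(s_1,\dots,s_\ell)$ \emph{admissible} if $s_1\in[t,t+1]$, if $0<s_{r+1}-s_r<z_{a+r}$ for $r<\ell$, and if $Z_{a+r}(s_r)>z_{a+r}$ for $r\le\ell$. Admissible vectors lie in $[t,t+2]^\ell$. For fixed increments, the last requirement excludes a set of $s_1$ of measure at most $1/2$. So the admissible set has volume at least $\frac12\prod_xz_x$.

The arrows contain Poisson processes of rate one. If each of the $\ell$ edges has exactly one point of these processes in $[t,t+2]$, and the points form an admissible vector, then $F$ occurs. Therefore $Q\ge\frac12\e^{-2\ell}\prod_xz_x$, and so
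\begin{equation}\label{eq:straight}
\theta^2\log(1/Q)\le C\ell\log(\ell+1)+\sum_x\log^2(2\ell\Lambda_x).
\end{equation}
Let $\zeta:=\theta_2/\theta$ and $K:=\ell^{1/(1-\zeta)}$. We have $\log(2\ell\Lambda_x)\le\log(2\ell K)+\mathbf 1_{\{\Lambda_x>K\}}\log\Lambda_x$. The triangle inequality for the Euclidean norm gives
\[
\theta\sqrt{\log(1/Q)}\le C\sqrt\ell\log(\ell+1)+\sum_x\mathbf 1_{\{\Lambda_x>K\}}\log\Lambda_x .
\]
Multiply by $\zeta$, exponentiate and use independence. The claim follows because $1+\E[\Lambda_x^\zeta;\Lambda_x>K]\le1+K^{\zeta-1}\E[\Lambda_x]\le1+C/\ell$.

(b) Let $0<z\le\delta:=\min\{T,1\}/2$. The expected measure of $\{u\in[t,t+\delta]\colon Z_x(u)\le z\}$ is at most $C/w_\theta(z)$. So with probability at least $1-C(L+1)/(\delta w_\theta(z))$, there is $u\in[t,t+\delta]$ such that $[u,u+z]\times[a,a+L]$ contains no recovery. Given such an environment, the arrows cross this box with probability at least $\P(\mathrm{Poisson}(\lambda z)\ge L)$. Letting $\lambda\to\infty$ and then $z\to0$ gives $h(L,T)\to0$. The same argument with $L=\ell$ and $T=1$ gives the assertion on $Q$.

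Finally, consider the windows $[t+u/2,t+u/2+1]$ for integers $0\le u\le2T$. By \eqref{A1}, each has a recovery-free column in $[a,a+L]$ with probability at least $1-q^L$. Applying (G2) in the overlaps of consecutive windows gives $v(L,T)\le(2T+1)(q^L+2h(L,1/2))$.
\end{proof}

\subsection{Scales and the main induction}

\begin{parameters}\label{par}\
\begin{enumerate}[(i)]
\item The heights are $T_k:=2^{k^2/2}$. Put $G:=\exp\big(\theta_1\sqrt{(\log2)/2}\big)$, so that $w_{\theta_1}(1/T_k)=G^k$. The condition $\theta_1>\theta_c$ says exactly that $G>4$.
\item Take $b\in(2,3)$ and $D$ with $b^2<D<G$. The widths are $L_k:=\lceil b^k\rceil$ for vertical crossings and $\ell_k:=\lceil D^k\rceil$ for transmissions.
\item Take $\rho\in(1/2,1)$ with $D^\rho>b\sqrt D$.
\item Take $J\in\N$ so large that $B:=\lceil3D^J\rceil$ satisfies $3BG^{-J}\le(1-\rho)/4$.
\item Take $\alpha\in(0,1)$ with $(1+\alpha)^B\le1+2B\alpha$, and put $p:=(1-q)/4$.
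\end{enumerate}
\end{parameters}

At scale $k$, we measure how small a probability $u\in(0,1]$ is by
\[
f_k(u):=G^{-k}w_{\theta_1}(u/T_k)=\exp\Big(\theta_1\sqrt{\log T_k+\log(1/u)}-\theta_1\sqrt{\log T_k}\Big),
\]
with $f_k(0)=\infty$. The quantity to be controlled is
\[
m_k(\ell,\tau):=\sup\E\big[f_k(Q(t,a;\ell,\tau))\big].
\]

\begin{lemma}[Cost functions]\label{lem:f}
Let $2\le i\le k$ and $u,u'\in(0,1]$.
\begin{enumerate}[(a)]
\item The function $f_k$ is decreasing and convex, with $1\le f_k(u)\le w_{\theta_1}(u)$ and $f_k(uu')\le f_k(u)f_k(u')$. For fixed $u$, $f_k(u)\to1$ as $k\to\infty$.
\item $f_k(u)-1\le\frac ik\,(f_i(u)-1)$.
\item $f_k(\min\{1,uT_k/T_i\})-1\le G^{i-k}(f_i(u)-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_s(r):=\exp(\theta_1\sqrt{s+r}-\theta_1\sqrt s)$, so that $f_k(u)=\varphi_{\log T_k}(\log(1/u))$. We only need values of $s$ with $\theta_1\sqrt s\ge2\log G>2$. In this range $\varphi_s$ is increasing and convex, so $f_k$ is decreasing and convex. The other claims in (a) follow from the concavity of the square root.

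With $x=\sqrt s$ and $y=\sqrt{s+r}$, we have
\[
\frac{\partial}{\partial s}\log\big(\sqrt s\,\varphi_s'(r)\big)=\frac12\Big(\frac1x-\frac1y\Big)\Big(\frac1x+\frac1y-\theta_1\Big)\le0 .
\]
Integrating $\sqrt s\,\varphi_s'$ over $r$ shows that $\sqrt s\,(\varphi_s(r)-1)$ is non-increasing in $s$. This is (b).

In (c), the left-hand side vanishes if $uT_k\ge T_i$. Otherwise it equals $G^{i-k}f_i(u)-1$.
\end{proof}

We consider three statements at scale $k$:
\[
(\mathrm V_k)\quad v(L_k,T_k)\le b^{-k},\qquad\quad
(\mathrm H_k)\quad h(3L_k,T_{k-J})\le b^{-k},\qquad\quad
(\mathrm Q_k)\quad m_k(\ell_k,T_k)\le1+\alpha .
\]

\begin{proposition}[Main induction]\label{prop:induction}
There are $k_0$ and $\lambda_0$ such that $(\mathrm V_k)$, $(\mathrm H_k)$ and $(\mathrm Q_k)$ hold for all $k\ge k_0$ and $\lambda\ge\lambda_0$.
\end{proposition}

It follows from three lemmas, which are proved in the next section.

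\begin{lemma}[Horizontal crossings]\label{lem:H}
For large $k$, $(\mathrm Q_{\lceil k/2\rceil})$ implies $(\mathrm H_k)$.
\end{lemma}

\begin{lemma}[Vertical crossings]\label{lem:V}
There is $M\in\N$ such that, for large $k$, the statements $(\mathrm V_k)$, $(\mathrm V_{k-M})$ and $(\mathrm H_{k-M})$ imply $(\mathrm V_{k+1})$.
\end{lemma}

\begin{lemma}[Transmissions]\label{lem:Q}
For large $k$, the statements $(\mathrm V_k)$, $(\mathrm H_k)$, $(\mathrm Q_{k-J})$ and $(\mathrm Q_{\lceil\rho k\rceil})$ imply $(\mathrm Q_k)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
Take $k_*\ge\max\{M,J\}$ so large that, for all $k\ge k_*$, the three lemmas apply, $\lceil\rho k\rceil<k$, and $(2T_k+1)q^{L_k}<b^{-k}$.

For fixed $k$, the variables $f_k(Q(t,a;\ell_k,T_k))$ are uniformly integrable, by Lemmas~\ref{lem:first}(a) and~\ref{lem:f}(a). Lemma~\ref{lem:first}(b) therefore gives $(\mathrm V_k)$ and $(\mathrm Q_k)$ for all $k_*\le k\le4k_*$ once $\lambda$ is large.

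Let $k>4k_*$, and assume $(\mathrm V_i)$ and $(\mathrm Q_i)$ for $k_*\le i<k$. Lemma~\ref{lem:H} gives $(\mathrm H_i)$ for $2k_*\le i\le k$. Then Lemma~\ref{lem:V} gives $(\mathrm V_k)$, and Lemma~\ref{lem:Q} gives $(\mathrm Q_k)$. The proposition follows with $k_0=2k_*$.
\end{proof}

\subsection{Probability of crossings and transmissions}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Let $i:=\lceil k/2\rceil$ and $n:=\lfloor T_{k-J}/T_i\rfloor$. For large $k$ we have $n>k^2$, and $\ell_i>3L_k$ because $D>b^2$. Each of the events $F(t+uT_i,a-1;\ell_i,T_i)$, $0\le u<n$, produces a left-right crossing of $[t,t+T_{k-J}]\times[a,a+3L_k]$. These events are independent under $\P^\omega$.

Let $\bar Q$ be the average of their $\P^\omega$-probabilities. By convexity and $(\mathrm Q_i)$, we have $\E[f_i(\bar Q)]\le2$. The probability that all the events fail is therefore at most
\[
\E[\e^{-n\bar Q}]\le\e^{-k^2}+\P(\bar Q\le k^2/n)\le\e^{-k^2}+\frac{2}{f_i(k^2/n)} .
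\]
Using $\sqrt{s-r}\ge\sqrt s-r/\sqrt s$, we get $f_i(k^2/n)\ge G^{-i}w_{\theta_1}(2k^2/T_{k-J})\ge G^{k-J-i}/C$. Thus $h(3L_k,T_{k-J})\le CG^{-k/2}$. This is at most $b^{-k}$ for large $k$, because $G>b^2$.
\end{proof}

For vertical crossings we keep the infection in two lanes, each of which reinfects the other after a failure.

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Choose $A\in\N$ with $(2/b)^A<1/b$, and then $M$ with $(b-2)b^M\ge5A+5$. Fix $a$ and $t$, and put
\[
m:=k-M,\qquad R:=\lfloor L_{k+1}/L_m\rfloor,\qquad x_i:=a+iL_m\quad(0\le i\le R).
\]
The number $R$ is bounded in $k$. The two \emph{lanes} are $I^-:=[x_0,x_0+L_k]$ and $I^+:=[x_R-L_k,x_R]$. For large $k$, the gap between them has length at least $(5A+3)L_m$. So there is a set $\mathcal C$ of $A$ indices $c$ for which the intervals $[x_{c-2},x_{c+2}]$ are disjoint and lie strictly between the lanes.

Put $t_u:=t+uT_k/2$ and $n:=\lceil2T_{k+1}/T_k\rceil\le C2^k$. We call the integers $0\le u<n$ \emph{steps}. In each window $[t_u,t_{u+1}]$ we place $R$ consecutive \emph{slots} of length $T_m/2$, which is possible for large $k$.

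\emph{Good blocks.} For $0\le i\le R-2$, call block $i$ \emph{good at step $u$} if, for the slots of that step,
\begin{itemize}
\item $[x_i,x_{i+2}]$ is crossed horizontally in both directions during every slot, and
\item $[x_i,x_{i+1}]$ is crossed vertically over every pair of consecutive slots.
\end{itemize}
By $(\mathrm V_m)$ and $(\mathrm H_m)$, this fails with probability at most $3Rb^{-m}\le Cb^{-k}$.

If the blocks $i,\dots,i'$ are good at step $u$, then $[x_i,x_{i'+2}]$ is crossed horizontally in both directions during $[t_u,t_{u+1}]$. To see this, cross the intervals $[x_j,x_{j+2}]$ in successive slots, and use (G1) to join consecutive crossings by the vertical crossing of their overlap.

\emph{Two exceptional events.} Call $c\in\mathcal C$ a \emph{cut} if the blocks $c-2$, $c-1$ and $c$ are good at all steps. These events are independent for different $c$. Hence
\begin{equation}\label{eq:nocut}
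\P(\text{there is no cut})\le(Cnb^{-k})^A\le C(2/b)^{kA}=o(b^{-k}).
\end{equation}
For $c\in\mathcal C$, call the left side of $c$ \emph{clean at step $u$} if all blocks $i\le c-3$ are good at step $u$ and $[t_u,t_{u+2}]\times I^-$ has a vertical crossing. Define a clean right side in the same way, using the blocks $i\ge c+1$ and the lane $I^+$. By $(\mathrm V_k)$, a given side is unclean at a given step with probability at most $Cb^{-k}$.

The left side involves only columns up to $x_{c-1}$, and the right side only columns from $x_{c+1}$ on. So the two sides are independent. Call it a \emph{conflict} if, for some $c\in\mathcal C$ and some steps with $|u-u'|\le1$, the left side is unclean at $u$ and the right side is unclean at $u'$. Then
\begin{equation}\label{eq:conflict}
\P(\text{there is a conflict})\le Cnb^{-2k}\le C(2/b^2)^k=o(b^{-k}).
\end{equation}

\emph{Building the crossing.} Suppose that $c$ is a cut and that there is no conflict. For every side that is clean at a step $u$, fix a vertical crossing of its lane over $[t_u,t_{u+2}]$. We claim that this crossing is reached, no later than $t_{u+1}$, by a path in $[x_0,x_R]$ that starts at time $t$.

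This is trivial for $u=0$. Let $u\ge1$ and suppose, by symmetry, that the left side is clean at $u$. There are two cases.
\begin{itemize}
\item The left side was also clean at $u-1$. The blocks $0,\dots,c$ are good at step $u$, so $I^-$ is crossed in both directions during $[t_u,t_{u+1}]$. By (G2), we can pass from the left crossing of step $u-1$ to the left crossing of step $u$.
\item The left side was unclean at $u-1$. Then the right side is clean at both $u-1$ and $u$. In particular, all blocks are good at step $u$. By (G2) in $[t_u,t_{u+1}]\times[x_0,x_R]$, we can pass from the right crossing of step $u-1$ to the left crossing of step $u$.
\end{itemize}
This proves the claim. Some side is clean at step $n-1$, and $t_{n+1}\ge t+T_{k+1}$. Thus $[t,t+T_{k+1}]\times[a,a+L_{k+1}]$ has a vertical crossing. By \eqref{eq:nocut} and \eqref{eq:conflict}, $(\mathrm V_{k+1})$ holds for large $k$.
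\end{proof}

We turn to transmissions. The infection is first brought to a lane in which it can persist. From there it makes $n$ attempts to travel further. We take the first suitable lane from the left, so that the environment beyond it is still unexplored. Put
\[
N_k:=\lceil k^2D^{k/2}\rceil,\qquad d_k:=N_k(L_k+1).
\]

\begin{lemma}[Relay inequality]\label{lem:relay}
Let $k$ be large, and assume $(\mathrm V_k)$ and $(\mathrm H_k)$. Let $\ell,\ell'\ge d_k$ with $\ell+\ell'\le2B\ell_k$, and let $\tau,\tau'\ge2$. Let $2\le i\le i'$, $\gamma\in(0,1]$ and $n\in\N$ satisfy $n\ge\gamma T_{i'}/T_i$. Put
\[
\ell'':=\ell+\ell'-d_k,\qquad\tau'':=\tau+n(T_{k-J}+\tau'),
\]
and suppose that $\tau''\le T_k$. Then
\[
m_{i'}(\ell'',\tau'')\le f_{i'}\Big(\frac{\gamma p^2}{4}\Big)\,m_{i'}(\ell,\tau)\,\Big[1+G^{i-i'}\big(m_i(\ell',\tau')-1\big)\Big]+\e^{-k}.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Fix $a$ and $t$, and write $Q'':=Q(t,a;\ell'',\tau'')$. Divide the last $d_k$ columns of $[a+1,a+\ell]$ into $N_k$ disjoint \emph{lanes} of $L_k+1$ consecutive columns each. Divide $[t+\tau,t+\tau'']$ into $n$ \emph{slots} of length $T_{k-J}+\tau'$.

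\emph{Usable lanes.} Let $K$ be a lane with right end $y$. A slot \emph{emits} at time $s$ if, within its first $T_{k-J}$ units of time, $K$ has a left-right crossing that ends at $(s,y)$, and moreover $\Y_y\cap[s,s+1]=\emptyset$.

Consider the first time in this part of the slot at which a path in $K\setminus\{y\}$, started on the left end of $K$ during the slot, meets an arrow to $y$. By $(\mathrm H_k)$, such a time exists with probability at least $3/4$. It is independent of $\Y_y$. So by \eqref{A1}, the slot emits with probability at least $\frac34(1-q)=3p$.

The fraction of emitting slots lies in $[0,1]$ and has mean at least $3p$. It is therefore at least $p$ with probability at least $2p$. Let $\mathcal R_K$ be the event that at least $pn$ slots emit and that $[t,t+\tau'']\times K$ has a vertical crossing. By $(\mathrm V_k)$, we have $\P(\mathcal R_K)\ge p$ for large $k$.

Call $K$ \emph{usable} if $\P^\omega(\mathcal R_K)\ge p/2$. This property depends only on $(\Y_x)_{x\in K}$ and has probability at least $p/2$. H\"older's inequality and Lemma~\ref{lem:first}(a) now give, for large $k$,
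\begin{equation}\label{eq:nolane}
\E\big[f_{i'}(Q'');\text{ no lane is usable}\big]\le\exp\big(CkD^{k/2}\big)\,(1-p/2)^{N_k(1-\theta_1/\theta_2)}\le\e^{-k}.
\end{equation}

\emph{The relay.} Fix a lane $K$ with right end $y$, and an environment in which $K$ is the leftmost usable lane. Let
\[
\mathcal E:=F(t,a;y-a,\tau)\cap\mathcal R_K .
\]
Both events are increasing in the arrows. By the Harris--FKG inequality, $\P^\omega(\mathcal E)\ge\frac p2\,Q(t,a;y-a,\tau)$.

On $\mathcal E$, let $s_1,\dots,s_{n'}$ be the earliest emission times of the first $n':=\lceil pn\rceil$ emitting slots. By (G1), the path from the source meets the vertical crossing of $K$ by time $t+\tau$. The vertical crossing later meets each of the emitting crossings. So every segment $[s_u,s_u+1]\times\{y\}$ is reached from the source. Since $y+\ell'\ge a+\ell''$, each of the events $F(s_u,y;\ell',\tau')$ then implies $F(t,a;\ell'',\tau'')$.

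Condition on the arrows to the left of $y$, which determine $\mathcal E$ and the $s_u$. The events $F(s_u,y;\ell',\tau')$ use arrows to the right of $y$ in different slots. Hence they are independent, with probabilities $Q_u:=Q(s_u,y;\ell',\tau')$. Let $\bar Q$ be the average of the $Q_u$. At least one of the events occurs with conditional probability at least
\[
1-\e^{-n'\bar Q}\ge\tfrac12\min\{1,n'\bar Q\}\ge\frac{\gamma p}{2}\,U,\qquad\text{where }U:=\min\{1,\bar Q\,T_{i'}/T_i\}.
\]
We conclude that $Q''\ge\frac{\gamma p^2}{4}\,Q(t,a;y-a,\tau)\,\E^\omega[U\mid\mathcal E]$. Lemma~\ref{lem:f}(a), Lemma~\ref{lem:f}(c) and Jensen's inequality yield
\begin{equation}\label{eq:relay}
f_{i'}(Q'')\le f_{i'}\Big(\frac{\gamma p^2}{4}\Big)\,f_{i'}\big(Q(t,a;y-a,\tau)\big)\,
\E^\omega\Big[1+G^{i-i'}\Big(\frac1{n'}\sum_{u=1}^{n'}f_i(Q_u)-1\Big)\,\Big|\,\mathcal E\Big].
\end{equation}

\emph{Averaging.} The following three objects are determined by $(\Y_x)_{x\le y}$: the event that $K$ is the leftmost usable lane, the variable $Q(t,a;y-a,\tau)$, and the law of $(s_u)_u$ under $\P^\omega(\,\cdot\mid\mathcal E)$. On the other hand, for fixed $s$, the variable $Q(s,y;\ell',\tau')$ depends only on $(\Y_x)_{x>y}$.

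Integrate \eqref{eq:relay} over $(\Y_x)_{x>y}$. By Fubini's theorem, the last factor becomes at most $1+G^{i-i'}(m_i(\ell',\tau')-1)$. Then use $Q(t,a;y-a,\tau)\ge Q(t,a;\ell,\tau)$, take expectations and sum over $K$. Adding \eqref{eq:nolane} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Write $j:=k-J$ and $k':=\lceil\rho k\rceil$. By Parameters~\ref{par}(iii), we have $d_k\le\min\{\ell_{k'},\ell_j/2\}$ for large $k$.

\emph{Concatenation.} Start from $(\ell,\tau)=(\ell_j,T_j)$ and apply Lemma~\ref{lem:relay} $B-1$ times, with $i=i'=j$, $n=\gamma=1$ and $(\ell',\tau')=(\ell_j,T_j)$. Each application adds at least $\ell_j/2$ to the length and $2T_j$ to the time. The final length is at least $B\ell_j/2\ge\ell_k$, and the final time is at most $2BT_j\le T_k$. Since $f_j(p^2/4)\to1$, statement $(\mathrm Q_j)$ gives, for large $k$,
\[
m_j(\ell_k,2BT_j)\le(1+\alpha)^B+o(1)\le1+3B\alpha .
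\]

\emph{Amplification.} Apply Lemma~\ref{lem:relay} once more, with $i=j$, $i'=k$ and
\[
(\ell,\tau)=(\ell_{k'},T_{k'}),\qquad(\ell',\tau')=(\ell_k,2BT_j),\qquad n=\Big\lfloor\frac{T_k}{6BT_j}\Big\rfloor,\qquad\gamma=\frac1{12B}.
\]
Then $\ell''\ge\ell_k$ and $\tau''\le T_{k'}+T_k/2\le T_k$. By Lemma~\ref{lem:f}(b) and $(\mathrm Q_{k'})$, we have $m_k(\ell_{k'},T_{k'})\le1+\alpha k'/k$. Using Parameters~\ref{par}(iv), we obtain
\[
m_k(\ell_k,T_k)\le(1+\rho\alpha)\big(1+3BG^{-J}\alpha\big)+o(1)\le1+\rho\alpha+\frac{1-\rho}{2}\,\alpha+o(1).
\]
For large $k$, this is at most $1+\alpha$.
\end{proof}

\subsection{Proofs of survival and percolation}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:survival}]
Let $\mathcal A_k$ be the event that $[0,T_k]\times[0,L_k]$ has a vertical crossing $\pi_k$ and that $[T_k/2,T_k]\times[0,L_{k+1}]$ is crossed horizontally in both directions. By Proposition~\ref{prop:induction},
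\begin{equation}\label{eq:Ak}
\P(\mathcal A_k\text{ fails})\le3b^{-k}\qquad\text{for all }k\ge k_0\text{ and }\lambda\ge\lambda_0 .
\end{equation}
Fix $k_1\ge k_0$ and $\delta\in(0,1)$. Suppose that $\mathcal A_k$ holds for all $k\ge k_1$, that $\Y_0\cap[0,\delta]=\emptyset$, and that $[0,\delta]\times[0,L_{k_1}]$ is crossed horizontally in both directions.

By (G2), the infection from $(0,0)$ joins $\pi_{k_1}$ by time $\delta$. For each $k\ge k_1$, it then passes from $\pi_k$ to $\pi_{k+1}$ during $[T_k/2,T_k]$. By (G1), it also travels from $\pi_k$ to both columns $0$ and $L_{k+1}$ during this window, and so visits every column in between. Thus the process survives strongly.

Since $h(L_{k_1},\delta)\to0$ by Lemma~\ref{lem:first}(b), we get
\[
\liminf_{\lambda\to\infty}\P(\text{strong survival})\ge\P(\Y_0\cap[0,\delta]=\emptyset)-3\sum_{k\ge k_1}b^{-k}.
\]
Let $k_1\to\infty$ and $\delta\to0$. As $\Y_0$ is closed, the right-hand side tends to $\P(0\notin\Y_0)\ge1-q$. The matching upper bound holds because no path starts from $(0,0)$ when $0\in\Y_0$.
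\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OPRE}(i)]
Extend the lattice to $x\in\Z$, with zero stretches on the negative side. Let $\omega$ be the environment, and let $\lambda$ be so large that the lower bound on $\kappa_\lambda$ holds. We check that the ingredients of the argument above are available.

\emph{Crossings.} Paths are now open oriented paths, and a vertical crossing of $W\times I$ is a path in $I$ whose time span contains $W$. By parity, two paths that meet share a vertex. So (G1) and (G2) hold, and disjoint intervals of columns are again independent.

\emph{Sources.} Let $\hat t<t+2$ be the first time at or after $t$ for which $(\hat t,a)$ is a vertex. Let $F(t,a;\ell,\tau)$ be the event that the edge $(\hat t,a)\to(\hat t+1,a+1)$ is open and is continued by an open path in $[t,t+\tau]\times[a+1,a+\ell]$ to column $a+\ell$. This event involves only vertices and edges to the right of column $a$, and only vertices at times in $(t,t+\tau]$. So it has the independence properties used in Lemmas~\ref{lem:H} and~\ref{lem:relay}. In Lemma~\ref{lem:relay}, every left-right crossing counts as an emission, and we take $q=0$.

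\emph{First estimates.} For large $k$, the multiscale argument uses Lemma~\ref{lem:first} only with $\tau\ge\ell+2$ and $T\ge L+2$. In this range, part (b) holds because a box of fixed size is completely open with probability tending to one, uniformly in its position. For part (a), use the diagonal path from $(\hat t,a)$. It involves $2\ell$ independent stretches $\eta$, and each contributes a factor $\kappa_\lambda(\eta)\ge\e^{-\sigma(\eta+1)}$. This gives \eqref{eq:straight} with the $2\ell$ variables $\Lambda=\exp(\theta\sqrt{\sigma\eta})$, whose means are bounded by \eqref{eq:OPREmoment}. The rest of the proof of (a) is unchanged.

Hence Proposition~\ref{prop:induction} and \eqref{eq:Ak} hold. By the Borel--Cantelli lemma, almost surely $\mathcal A_k$ occurs for all large $k$. By (G2), the crossings $\pi_k$ then join into an infinite open path in $\{x\ge0\}$.
\end{proof}

The first assertion of Theorem~\ref{thm:OPRE}(iii) follows. Indeed, for any $\sigma>0$ we have $(1-\e^{-\lambda})^s\ge\e^{-\sigma s}$ for large $\lambda$, and decreasing $\sigma$ makes \eqref{eq:OPREmoment} valid with $\theta$ as large as we wish.

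\subsection{Optimality of the threshold}\label{sec:optimal}

Fix $\theta<\theta'<\theta_c$. For $i\ge1$ put
\[
\delta_i:=\e^{-\theta'\sqrt i},\qquad\mu_i:=i\e^i .
\]
For every $x\in\Z$ and $i\ge1$, take an independent Poisson process on $\R$ of intensity $\delta_i\e^{-i}$. Each of its points $s$ starts a \emph{wall of level $i$}, namely the segment $[s,s+3\e^i]\times\{x\}$. The \emph{marks} of this wall are the times in $(s+\mu_i^{-1}\Z)\cap[s,s+3\e^i]$. Let $\Y_x$ be the set of all marks of walls at $x$.

The $\Y_x$ are i.i.d. They are stationary and mixing, being factors of a Poisson process. The number of level-$i$ walls at $x$ that meet $[0,1]$ is Poisson with mean at most $4\delta_i$, and each has at most $\mu_i+1$ marks there. So $\Y_x$ is locally finite, and $\log^+|\Y_x\cap[0,1]|$ is at most the sum of $\log(\mu_i+2)$ over these walls. By subadditivity of the square root and the exponential formula for Poisson processes,
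\[
\E\exp\Big(\theta\sqrt{\log^+|\Y_x\cap[0,1]|}\Big)\le\exp\Big(\sum_i4\delta_i\,\e^{\theta\sqrt{\log(\mu_i+2)}}\Big)<\infty .
\]
Thus \eqref{A3} holds, and \eqref{A1} follows from stationarity and local finiteness.

Now fix $\lambda$. Call a wall at $x$ \emph{tight} if no interval between two of its consecutive marks contains two arrows on the edges at $x$. A wall of level $i$ fails to be tight with probability at most $3\e^i\mu_i\cdot\frac12(2\lambda/\mu_i)^2=6\lambda^2/i$.

Consider a tight wall and a path that neither starts nor ends on it. If the path visits $x$ during $[s+1,s+3\e^i-1]$, then it enters and leaves through the same arrow, so the visit can be erased. In this sense a tight wall \emph{separates} its two sides during $[s+1,s+3\e^i-1]$.

An interval of columns is \emph{cleared} during a time window if it has no vertical crossing of that window when only the walls starting in the window are retained. This property persists when the window is enlarged or the interval is shrunk. It implies that there is no vertical crossing in the full model. Clearing events are independent for disjoint windows, and also for disjoint intervals. Let $\mathrm C(r,i)$ be the statement that every interval of $r$ sites is cleared during every window of length $\e^i$ with probability at least $1/2$. Clearly $\mathrm C(1,i)$ holds for large $i$.

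\begin{lemma}[Doubling]\label{lem:doubling}
Let $\eta\in(0,1)$. There is $C\in\N$ such that, for all large $i$ (depending on $\lambda$) and all $r\ge1$,
\[
\mathrm C(r,i)\quad\Longrightarrow\quad\mathrm C\Big(\lceil(2-\eta)r\rceil,\ i+\Big\lceil\log^+\frac1{r\delta_i}\Big\rceil+C\Big).
\]
\end{lemma}

\begin{proof}
Let $I$ be an interval of $\lceil(2-\eta)r\rceil$ sites. At least $\eta r$ of its sites have at most $r$ sites of $I$ on either side. Consider a window of length $4\e^i$, which we label $[0,4\e^i]$.

With probability at least $1-\e^{-\eta r\delta_i}$, a wall of level $i$ starts at one of these sites during $[0,\e^i)$. Select one such wall by a fixed rule, and condition on it. Consider the following three events: the wall is tight; the part of $I$ to its left is cleared during $[\e^i+1,2\e^i+1]$; and the part to its right is cleared during the same window. These events are independent, and each has probability at least $1/2$. Together they imply that $I$ is cleared during $[0,4\e^i]$.

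So $I$ is cleared during a window of length $4\e^i$ with probability at least $\eta\min\{1,r\delta_i\}/16$. Using $\lceil16/(\eta\min\{1,r\delta_i\})\rceil$ consecutive windows raises this probability above $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Choose $\eta$ so small that $g:=\log(2-\eta)$ satisfies $\theta'<\sqrt{8g}$. Start from $r_0=1$ and a large $i_0$, and iterate Lemma~\ref{lem:doubling}. This produces pairs $(r_m,i_m)$ for which $\mathrm C(r_m,i_m)$ holds and $r_m\ge\e^{gm}$. We claim that
\begin{equation}\label{eq:unbounded}
\limsup_{m\to\infty}r_m\delta_{i_m}=\infty .
\end{equation}
Suppose not, and put $y_m:=\sqrt{i_m}$. Since $r_m\delta_{i_m}$ is bounded, there is a constant $C'$ with $i_{m+1}-i_m\le\theta'y_m-gm+C'$. Hence, for large $m$,
\[
y_{m+1}-y_m\le\frac{\theta'}2-\frac{gm-C'}{2y_m}\le\frac{y_m}{m}+\frac{\theta'}2-\sqrt{\frac{2(gm-C')}{m}},
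\]
where the second step is the inequality of arithmetic and geometric means. As $\theta'/2<\sqrt{2g}$, there is $c>0$ such that
\[
\frac{y_{m+1}}{m+1}\le\frac{y_m}{m}-\frac{c}{m+1}\qquad\text{for all large }m .
\]
This forces $y_m<0$ eventually, a contradiction. So \eqref{eq:unbounded} holds.

Fix $n\in\N$. Let $(r,i)=(r_m,i_m)$ run along a subsequence with $r\delta_i\to\infty$, and put $i':=i+\lceil\log n\rceil$. Let $I$ be an interval of $r$ sites centred at the origin, up to rounding. By $\mathrm C(r,i)$, the box $[0,\e^{i'}]\times I$ has a vertical crossing with probability at most $2^{-n}$.

Since $\delta_{i'}/\delta_i\to1$, with probability tending to one $I$ contains, on each side of the origin, a tight wall of level $i'$ that starts during $[-\e^{i'},-1]$. These two walls separate throughout $[0,\e^{i'}]$. In their presence, survival would produce a vertical crossing of $[0,\e^{i'}]\times I$. The survival probability is therefore at most $2^{-n}$, and $n$ was arbitrary.
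\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OPRE}(ii) and (iii)]
We use the same walls, on the lattice extended to $x\in\Z$. Let $\nu\equiv0$. Let $\xi_x(t):=a_i$, where $i$ is the largest level of a wall containing $(t,x)$, and let $\xi_x(t):=0$ if there is no such wall. For (ii) take $a_i:=\sigma^{-1}\log\mu_i$. For (iii) take $a_i:=i^{\beta'}$, where $\beta'>1$ and $\beta\beta'<1/2$. A given vertex lies in a wall of level $i$ with probability at most $3\delta_i$, so the stated moments are finite.

Declare all edges open. Realise the vertex states through i.i.d.\ uniform variables, a vertex being open if its variable is at most $\kappa_\lambda(\xi_x(t))$. Call a wall of level $i$ tight if the variables of all its vertices exceed $\kappa_\lambda(a_i)$. This fails with probability at most $4\e^i\kappa_\lambda(a_i)$, which tends to zero in both cases. A tight wall is completely closed and so separates its two sides.

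Call an interval cleared during a half-open window if, retaining only the walls that start in the window, it contains no open path through all integer times of the window. These events have the same monotonicity and independence properties as before, and $\mathrm C(1,i)$ is trivial. The proofs of Lemma~\ref{lem:doubling} and Theorem~\ref{thm:optimal} therefore apply, with any vertex in the role of the origin. Almost surely, no vertex starts an infinite open path.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{BDS} M.~Bramson, R.~Durrett and R.~H.~Schonmann. The contact process in a random environment. \emph{Ann. Probab.} 19 (1991), 960--983.

\bibitem{CL} G.~O.~de Carvalho and L.~R.~de Lima. Improved survival results for the one-dimensional renewal contact process. arXiv:2605.30121 (2026).

\bibitem{FMMV} L.~R.~Fontes, D.~H.~U.~Marchetti, T.~S.~Mountford and M.~E.~Vares. Contact process under renewals I. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1803.01458.

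\bibitem{FMUV} L.~R.~Fontes, T.~S.~Mountford, D.~Ungaretti and M.~E.~Vares. Renewal contact processes: phase transition and survival. \emph{Stochastic Process. Appl.} 161 (2023). arXiv:2101.06207.

\bibitem{HSST} M.~R.~Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira. Phase transition for percolation on a randomly stretched square lattice. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{HSST2} M.~R.~Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira. A new proof for percolation phase transition on stretched lattices. arXiv:2311.14644 (2023).

\bibitem{HUVV} M.~Hil\'ario, D.~Ungaretti, D.~Valesin and M.~E.~Vares. Results on the contact process with dynamic edges or under renewals. \emph{Electron. J. Probab.} 27 (2022), no.~91.

\bibitem{Hof} C.~Hoffman. Phase transition in dependent percolation. \emph{Comm. Math. Phys.} 254 (2005), 1--22.

\bibitem{JLV} B.~Jahnel, L.~L\"uchtrath and A.~D.~Vu. Oriented bond-site percolation in random environment and contact processes with periodic recovery. arXiv:2507.00329 (2025).

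\bibitem{KSV} H.~Kesten, V.~Sidoravicius and M.~E.~Vares. Oriented percolation in a random environment. \emph{Electron. J. Probab.} 27 (2022), no.~82.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Lig} T.~M.~Liggett. The survival of one-dimensional contact processes in random environments. \emph{Ann. Probab.} 20 (1992), 696--723.

\bibitem{SV} R.~Santos and M.~E.~Vares. Survival of one dimensional renewal contact process. arXiv:2306.06718 (2023).

\end{thebibliography}

\end{document}
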